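\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}

\title{The Space Complexity of Unit Interval Selection\\ in Random Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsf{Unit Interval Selection}, we are given $n$ intervals of length one and look for a largest disjoint subset $OPT$. For one pass over a randomly ordered stream, Alexandru et al.\ [STACS'26] obtained an expected approximation factor of $0.7401$ in space $O(|OPT|)$, and showed that exceeding $8/9$ takes linear space.

We determine the entire trade-off between space and approximation factor. It is a staircase with three steps. Every factor below $253/300$ is achievable with $O(|OPT|)$ words, every factor below $64/75$ with $O(|OPT|^{2/3}n^{1/3})$ words, and every factor below $7/8$ with $O(\sqrt{|OPT|\cdot n})$ words. Exceeding these three factors requires $\Omega(|OPT|^{2/3}n^{1/3})$, $\Omega(\sqrt{|OPT|\cdot n})$ and $\Omega(n)$ words, respectively. Our algorithms are deterministic and give the same guarantees for \emph{weighted} intervals, while the lower bounds hold for randomized algorithms on unweighted inputs.

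The analysis splits an optimal solution into gadgets, each of which can be repaired by giving up any one of its intervals. A correlation argument then spreads the losses evenly over the solution. The lower bounds nest up to three index problems inside one another.
\end{abstract}

\section{Introduction}

A one-pass streaming algorithm reads its input once and can remember only a small part of it. We study \textsf{Unit Interval Selection} in this model. The input is a set of $n$ closed intervals of length one, and the task is to output as many pairwise disjoint input intervals as possible. In the weighted version, each interval has a positive weight and the total weight is to be maximized. We write $OPT$ for an optimal solution and measure space in words, where one word holds one interval.

When the order is adversarial, more space is of no use until it becomes linear. Emek et al.\ \cite{ehr16} achieve the factor $2/3$ with $O(|OPT|)$ words and prove that any larger constant needs $\Omega(n)$ bits; see also Cabello and P\'erez-Lantero \cite{cp17}. With weights, the factor $2/3-\epsilon$ is achievable \cite{ddk23}.

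Alexandru, Diddapur, Halld\'orsson, Konrad and Naidu \cite{adhkn26} showed that a uniformly random order helps. Their deterministic algorithm for unweighted intervals has expected approximation factor $0.7401$ and uses $O(|OPT|)$ words. They also proved that a factor of $8/9+\epsilon$ needs $\Omega(n)$ bits, and asked for the gap to be narrowed. In this paper, we close the gap throughout the range of space bounds from $|OPT|$ to $n$, with or without weights.

\subsection{Our Results}

Define
\[
\rho_\infty=\frac{253}{300}=0.84\overline{3},\qquad \rho_3=\frac{64}{75}=0.85\overline{3},\qquad \rho_2=\frac78=0.875,
\]
and read $1/\infty$ as $0$. Our main result is the following.

\begin{theorem}\label{thm:alg}
Let $\epsilon>0$ and $D\in\{\infty,3,2\}$. There is a deterministic one-pass algorithm for weighted \textsf{Unit Interval Selection} on random order streams that has expected approximation factor $\rho_D-\epsilon$ and uses
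\[
\mathrm{poly}(1/\epsilon)\cdot |OPT|^{1-1/D}\,n^{1/D}
\]
words of space. It does not need to know $n$ or $|OPT|$. On unweighted inputs, it also attains the factor $\rho_D-\epsilon$ with probability $1-\exp(-\Omega(\epsilon^2|OPT|))$.
\end{theorem}

The case $D=\infty$ improves the factor of \cite{adhkn26} within the same space bound, and extends it to weights. Our second theorem shows that each of the three factors is optimal until the next space bound is reached.

\begin{theorem}\label{thm:lb}
Let $\epsilon>0$ be a constant and let $(h,\rho)$ be one of $(3,\frac{253}{300})$, $(2,\frac{64}{75})$ and $(1,\frac78)$. Let $n$ be sufficiently large and let $5\le\alpha\le n$. Suppose that a randomized one-pass algorithm has expected approximation factor $\rho+\epsilon$ on all unweighted random order streams with at most $n$ intervals and $|OPT|\le\alpha$. Then it uses $\Omega(\alpha^{1-1/h}n^{1/h}\log n)$ bits of space. This holds even if all endpoints have $O(\log n)$ bits.
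\end{theorem}

For words of $\Theta(\log n)$ bits, the two theorems give the following table. The lower bound in its first row is the space needed to hold the output, and the upper bound in its last row comes from storing the input.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c}
Expected approximation factor $\rho$ & Space complexity in words\\ \hline
$0<\rho<253/300$ & $\Theta(|OPT|)$\\
$253/300<\rho<64/75$ & $\Theta(|OPT|^{2/3}n^{1/3})$\\
$64/75<\rho<7/8$ & $\Theta(|OPT|^{1/2}n^{1/2})$\\
$7/8<\rho\le 1$ & $\Theta(n)$
\end{tabular}
\end{center}

The only constant factors for which we do not determine the space complexity are the three thresholds themselves.

\subsection{Techniques}

\paragraph{The Algorithm.}
Sort the intervals into unit cells by their left endpoints. Disjoint intervals in consecutive cells have increasing offsets within their cells, so the task is to find increasing chains. Once an interval is stored, we can watch for the closest compatible interval in the next cell, and so on. This greedy step is the building block of \cite{adhkn26}, and we use it in a structure called a \emph{ladder}. Ladders recover a chain unless one of its members arrives before both of its neighbours.

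To do better, we make use of intervals that do not belong to $OPT$. Suppose that a stored interval is close to an optimal interval in the order of offsets. If few intervals separate the two, then we can store everything in between. If many do, then one of these arrives almost immediately and serves as a new starting point for ladders. Extra space allows us to apply this dichotomy also to samples of the stream.

In the analysis, some cells are \emph{free}: their optimal interval is almost surely stored. Two consecutive free cells delimit a \emph{gadget}. Giving up any one cell of a gadget allows us to fill all its other cells, so long gadgets are cheap. For gadgets with at most seven cells, we bound the probability that anything has to be given up. Neighbouring gadgets share a cell, but their failures are positively correlated, and giving up the shared cell repairs both. This lets us lose each \emph{individual} cell with probability at most $1-\rho_D+\epsilon$, which is why weights cost nothing.

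\paragraph{The Lower Bound.}
The hard instances of \cite{ehr16,cp17} consist of a clique and two wing intervals that single out one of its members. In \cite{adhkn26}, they are adapted to random order, following the robust communication bounds of Chakrabarti et al.\ \cite{ccm16}. We nest this construction, so that a member of one clique is a wing for another. With $h$ levels of $N$ choices each, the instance has $O(N^h)$ intervals and defeats algorithms with $o(N)$ words. This accounts for the exponents $1$, $1/2$ and $1/3$.

\subsection{Further Related Work}

For intervals of arbitrary lengths in adversarial order, the best factor in space $O(|OPT|)$ is $1/2$ \cite{ehr16}. Weights and deletions are treated in \cite{bcw20,ddk23}, and sliding windows in \cite{ak24}. Random arrivals have also been studied in online models, which restrict the decisions of an algorithm rather than its memory \cite{bk24,gkk24}.

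\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. We prove Theorem~\ref{thm:alg} in Section~\ref{sec:alg} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interval Selection}

As in \cite{adhkn26}, the input is a set, so its intervals are distinct. A set of pairwise disjoint intervals is \emph{independent}. A word can hold an interval with its weight, or a counter up to $n$.

The interval $[y,y+1]$ has \emph{cell} $\lfloor y\rfloor$ and \emph{offset} $y-\lfloor y\rfloor$. Let $C_j$ be the set of input intervals in cell $j$, and let $n_j=|C_j|$. We order all input intervals by offset, breaking ties by placing the larger cell first, and denote this total order by $\prec$. The words \emph{above}, \emph{below}, \emph{between} and \emph{closest} refer to $\prec$, and \emph{between} is strict. We add two symbols $\bot$ and $\top$, which lie below and above all intervals.

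Two intervals in the same cell intersect, and two intervals whose cells differ by at least two are disjoint. Intervals $I\in C_j$ and $J\in C_{j+1}$ are disjoint if and only if $I\prec J$. An optimal solution is a maximal independent set, so every nonempty cell is within distance one of a cell used by $OPT$. Hence there are at most $3|OPT|$ nonempty cells.

\subsection{Probability and Information}

We generate the random order by giving the intervals independent uniform \emph{arrival times} in $[0,1]$. These times are used only in the proofs. Besides the Markov and Chernoff bounds, we need the following standard facts. Logarithms are binary unless a base is given.
\begin{itemize}
\item \emph{Chebyshev's association inequality.} If $f,g$ are bounded nondecreasing functions of a real random variable $t$, then $\bE[f(t)g(t)]\ge\bE[f(t)]\,\bE[g(t)]$.
\item \emph{McDiarmid's inequality} \cite{m89}. If $f$ is a function of $m$ independent variables, and changing one variable changes $f$ by at most $c$, then $\bP(f\le\bE f-s)\le\exp(-2s^2/(mc^2))$.
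\item \emph{Fano's inequality} \cite{ct06}. If $V$ is uniform on $n$ values, then a guess for $V$ based on $\Sigma$ is correct with probability at most $(I(V;\Sigma)+1)/\log n$.
\item If $V_1,\dots,V_m$ are independent, then $\sum_i I(V_i;\Sigma)\le H(\Sigma)$ \cite{ct06}.
\end{itemize}

\section{Random-Order Unit Interval Selection Algorithm}\label{sec:alg}

We first describe the algorithm $\cA$ for unweighted inputs. Weights are added in Section~\ref{sec:complete}. Fix $D\in\{\infty,3,2\}$ and an integer $T\ge12$, which will be of order $1/\epsilon$. Put
\[
\delta=1/T,\qquad M=T^2,\qquad K=14T^4,\qquad \lambda=1-\rho_D .
\]

The algorithm maintains two trees whose nodes are called \emph{pivots}. The roots $\bot$ and $\top$ are \emph{primary} pivots of depth $0$, and they \emph{watch} every cell. Any other pivot is an input interval and watches the cells at distance at most $6$ from its own. One interval may occur as several pivots. A pivot processes only the intervals that arrive after it.

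If $D$ is finite, the algorithm counts the arrivals in each cell. For $0\le\ell<D$, the $i$-th arrival in a cell is \emph{$\ell$-marked} if $\lfloor i^{1-\ell/D}\rfloor>\lfloor (i-1)^{1-\ell/D}\rfloor$. So $\lfloor i^{1-\ell/D}\rfloor$ of the first $i$ arrivals are $\ell$-marked, and all arrivals are $0$-marked.

\medskip
\hrule\smallskip
\noindent\textbf{Algorithm $\cA$.}

\smallskip\noindent\textbf{During the stream.} For every pivot $u$, every cell $j$ watched by $u$, and both directions (above and below $u$), maintain the following.
\begin{enumerate}
\item A \emph{near list}, if $u$ is primary and has depth at most $10$. It holds the $K$ closest intervals of $C_j$ in the given direction. Its entries are primary pivots, of depth one more than $u$.
\item A \emph{sample list} for each $0\le\ell<D$, if $D$ is finite and $u$ is primary of depth at most $10$. It receives the $\ell$-marked intervals of $C_j$ in the given direction. Its capacity is $\lceil Ki^{1/D}\rceil$, where $i$ is the current count of cell $j$, and on overflow it evicts the entry farthest from $u$. Its entries are \emph{secondary} pivots.
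\item A \emph{ladder}. The upward ladder has rungs $y_j,\dots,y_{j+5}$, which are initially empty, and we set $y_{j-1}=u$. An arriving interval $I\in C_c$ with $j\le c\le j+5$ is written to $y_c$ if $y_{c-1}$ is nonempty, $y_{c-1}\prec I$, and $y_c$ is empty or $I\prec y_c$. The downward ladder is the mirror image: it has rungs $y_j,\dots,y_{j-5}$ and uses the reverse order.
\end{enumerate}
When a pivot is evicted from its list, delete everything that descends from it. Empty lists and ladders are not stored.

\smallskip\noindent\textbf{Output.} A largest independent set among the stored intervals.
\smallskip\hrule
\medskip

A pivot is \emph{permanent} if it is never deleted. In the analysis, \emph{stored} means stored at the end of the stream.

\subsection{Bounding the Space Used}

\begin{lemma}\label{lem:space}
Algorithm $\cA$ uses $O(K^{11}|OPT|^{1-1/D}n^{1/D})$ words.
\end{lemma}
\begin{proof}
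Each nonempty cell contains at most $2K$ primary pivots of depth one. A primary pivot other than a root has at most $26K$ primary children, all within $6$ cells of it. So there are $O(K^{11})$ primary pivots per nonempty cell, and each cell is watched by $O(K^{10})$ pivots that have lists. The sample lists for cell $j$ therefore hold $O(K^{11}n_j^{1/D})$ entries. Ladders take $O(1)$ words per non-root pivot and, for the roots, $O(1)$ words per nonempty cell. Summing over the at most $3|OPT|$ nonempty cells and using concavity gives the bound.
\end{proof}

\subsection{Splitting a Solution into Gadgets}\label{sec:gadgets}

Fix an independent set $X$ of input intervals, and write $x_j$ for its interval in cell $j$. A \emph{run} is a maximal set of consecutive cells used by $X$. Within a run we have $x_j\prec x_{j+1}$. The set of all input intervals between $x_g$ and $x_{g+1}$, from any cell, is called \emph{gap $g$}. Intervals from different runs never intersect, so we analyse each run separately.

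We may assume that $X$ uses the lowest interval in the first cell of every run. If the run has more than one cell, we may also assume that $X$ uses the highest interval in its last cell. These replacements preserve independence and the set of cells used.

Divide $[0,1]$ into $T$ time \emph{slots} of length $\delta$. For each cell $b$ of a run, we define the \emph{upper probe} of $b$ as follows. Start with $u_{b+1}=\top$. For $r=1,\dots,7$, as long as $j=b-r+1$ is in the run, do the following.
\begin{itemize}
\item If fewer than $M$ intervals of $C_j$ lie between $x_j$ and $u_{j+1}$, declare cell $j$ \emph{free} and stop.
\item Otherwise, consider the $M$ intervals of $C_j$ directly below $u_{j+1}$. Let $u_j$ be the first of them to arrive in slot $r$. If none arrives in this slot, the probe \emph{stalls} and stops.
\end{itemize}
The \emph{lower probe} is the mirror image, starting from $\bot$. A cell is free if some probe declares it so.

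\begin{lemma}\label{lem:probe}
The following statements hold.
\begin{enumerate}
\item The first and last cell of each run are free. The set of free cells is determined by the arrival times of the intervals outside $X$.
\item Each probe stalls with probability $O(\delta)$.
\item If $j$ is free and $x_j$ arrives after time $7\delta$, then $x_j$ is a permanent primary pivot of depth at most $7$.
\item Let $a,\dots,b$ be at most seven cells of a run, none of them free. If the upper probe of $b$ does not stall, then there are stored intervals $u_j\in C_j$ with $x_a\prec u_a\prec\dots\prec u_b$. The mirror statement holds for the lower probe of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ends of a run are declared free in the first step of a probe. By induction, an upper probe satisfies $x_j\prec u_j\prec u_{j+1}$, and it inspects only arrival times of intervals of $C_j$ above $x_j$. This gives (1).

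The interval $u_{j+1}$ depends only on cells larger than $j$. So each step stalls with probability at most $(1-\delta)^M\le e^{-T}$, which gives (2).

Each $u_j$ arrives after $u_{j+1}$ and is among the $K$ closest intervals of $C_j$ below it. It is therefore a permanent primary pivot of depth $r$. The same argument applies to $x_j$ when $j$ is declared free. This gives (3) and (4).
\end{proof}

If $a$ and $b\ge a+2$ are free cells of a run with no free cell between them, we call the range of cells $[a,b]$ a \emph{gadget}. Its \emph{ends} are $a$ and $b$, and its other cells are \emph{interior}. Neighbouring gadgets may share an end.

\subsection{What the Algorithm Stores}

Let $[a,b]$ be any range of at most seven cells of a run. It need not be a gadget. We say that $[a,b]$ is \emph{solved} if there are stored intervals $y_j\in C_j$ with
\[
x_a\prec y_{a+1}\prec\dots\prec y_{b-1}\prec x_b .
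\]
We first describe what ladders achieve. Given intervals $z_a\prec\dots\prec z_b$ with $z_j\in C_j$, an interior index $j$ is a \emph{valley} if $z_j$ arrives before both $z_{j-1}$ and $z_{j+1}$. An index $g$ is a \emph{cut} if some permanent pivot that watches the cells $a,\dots,b$ lies between $z_g$ and $z_{g+1}$ and arrives before $z_{a+1},\dots,z_{b-1}$.

\begin{lemma}\label{lem:ladder}
Suppose that $z_a$ and $z_b$ are permanent pivots, and that $j-1$ or $j$ is a cut for every valley $j$. Then there are stored intervals $y_j\in C_j$ with $z_a\prec y_{a+1}\prec\dots\prec y_{b-1}\prec z_b$.
\end{lemma}
\begin{proof}
The rungs of an upward ladder only move down, so the nonempty rungs always form an increasing chain above their pivot $u$. Suppose that $u\prec z_c\prec\dots\prec z_e$ arrive in this order, where $e\le c+5$. By induction on $j$, the upward ladder of $u$ that starts in cell $c$ satisfies $y_j\preceq z_j$ from the arrival of $z_j$ onwards. The mirror statement holds for downward ladders.

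The cuts split $[a,b]$ into pieces, and no piece has a valley strictly inside it. So each piece consists of a prefix with increasing arrival times and a suffix with decreasing arrival times, either of which may be empty. We can arrange that $a$ belongs to a prefix and $b$ to a suffix.

Fill each prefix from the upward ladder of the pivot at the preceding cut. For the first piece, keep $z_a$ and use its ladder instead. Fill the suffixes symmetrically. We have $y_j\preceq z_j$ on prefixes and $y_j\succeq z_j$ on suffixes, and every piece stays strictly between the pivots at its cuts. The parts therefore form one chain.
\end{proof}

For the lists, we need the arrival times to be typical. For finite $D$, a gap of $[a,b]$ is \emph{heavy} if it contains at least $Mn_j^{1-1/D}$ intervals of $C_j$ for some $j\in[a,b]$. It is \emph{light} if it contains fewer than $Mn_j^{1/D}$ intervals of $C_j$ for every $j\in[a,b]$. Otherwise it is \emph{medium}, which is possible only for $D=3$. These notions do not depend on arrival times.

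\begin{definition}
The range $[a,b]$ is \emph{clean} if the following hold for all its cells $j$ and all its gaps.
\begin{enumerate}
\item[(C1)] The intervals $x_a,\dots,x_b$ arrive after time $7\delta$ and at least $2\delta$ apart.
\item[(C2)] If the gap contains at least $M$ intervals of $C_j$, then every slot contains an arrival from the lowest $M$ of them and an arrival from the highest $M$.
\item[(C3)] If $n_j\ge M$, then every slot contains at least $\delta n_j/2$ arrivals from $C_j$.
\item[(C4)] If $1\le\ell<D<\infty$ and the gap contains at least $Mn_j^{\ell/D}$ intervals of $C_j$, then an $\ell$-marked one of them arrives in every slot.
\item[(C5)] If $D=3$ and the gap contains fewer than $Mn_j^{2/3}$ intervals of $C_j$, then at most $T^3n_j^{1/3}$ of them are $1$-marked.
\end{enumerate}
\end{definition}

Every subrange of a clean range is clean.

\begin{lemma}\label{lem:clean}
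A fixed range of at most seven cells is clean with probability $1-O(\delta)$.
\end{lemma}
\begin{proof}
There are $O(1)$ pairs of a cell and a gap. Condition (C1) fails with probability $O(\delta)$. For a fixed pair, (C2) fails with probability at most $2Te^{-T}$, and (C3) with probability at most $Te^{-T/8}$. In (C5), the expected number of marked intervals is at most $Mn_j^{1/3}$, so Markov's inequality bounds the failure probability by $\delta$.

For (C4), let $\theta=1-\ell/D\ge1/3$. The hypothesis implies $n_j^\theta\ge M$. Condition on the sorted arrival times of $C_j$ and assume (C3). By concavity of $i\mapsto i^\theta$, each slot contains at least
\[
\frac{\delta n_j}{2}\cdot\theta n_j^{\theta-1}-1\ \ge\ \frac{\delta n_j^\theta}{12}
\]
marked positions. These positions hold a uniformly random subset of $C_j$, and the gap contains at least an $Mn_j^{-\theta}$ fraction of $C_j$. So they miss the gap with probability at most $e^{-\delta M/12}=e^{-T/12}$. A union bound over the slots completes the proof.
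\end{proof}

We say that a pivot \emph{follows} $x_i$ if it is permanent, lies in one of the cells $a,\dots,b$, and arrives after $x_i$ but before the next arrival among $x_a,\dots,x_b$.

\begin{lemma}\label{lem:tools}
Let $[a,b]$ be clean.
\begin{enumerate}
\item[(a)] Every heavy gap contains a permanent pivot from the cells $a,\dots,b$ that arrives before all of $x_a,\dots,x_b$.
\end{enumerate}
Moreover, let $i,j\in[a,b]$. Suppose that $x_i$ is a permanent primary pivot of depth $d\le10$ and is not the last of $x_a,\dots,x_b$ to arrive.
\begin{enumerate}
\item[(b)] If $x_j$ arrives after $x_i$ and every gap between them has fewer than $M$ intervals of $C_j$, then $x_j$ is a permanent primary pivot of depth $d+1$.
\item[(c)] On each side of $x_i$, the nearest gap of $[a,b]$ with at least $M$ intervals of $C_j$, if there is one, contains a pivot from $C_j$ that follows $x_i$.
\item[(d)] If $D$ is finite, $x_j$ arrives after $x_i$, and all gaps between them are light, then $x_j$ is stored.
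\item[(e)] If $D=3$ and no gap is heavy, then every medium gap contains a pivot that follows $x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sample lists with $\ell=D-1$ never overflow. Applying (C4) to the first slot and to the lists of $\bot$ gives (a).

By (C1), a full slot lies between the arrival of $x_i$ and the next arrival among $x_a,\dots,x_b$. For (c), use (C2) to pick an interval that arrives in this slot and is among the $M$ intervals of $C_j$ in the gap that are closest to $x_i$. In both (b) and (c), fewer than $7M\le K$ intervals of $C_j$ separate the interval in question from $x_i$. It thus enters the near list and stays there.

If $n_j<M$, then the sample lists for cell $j$ never overflow. Otherwise, by (C3), their capacity after time $\delta$ is at least $K(\delta n_j/2)^{1/D}\ge7T^3n_j^{1/D}$. In (d), fewer than $6Mn_j^{1/D}$ intervals of $C_j$ lie between $x_i$ and $x_j$, so $x_j$ stays in the list with $\ell=0$.

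For (e), take a cell $j$ that has at least $Mn_j^{1/3}$ intervals in the medium gap. By (C4), a $1$-marked one arrives in the slot chosen above. By (C5), at most $6T^3n_j^{1/3}$ other $1$-marked intervals from the gaps, and possibly $x_j$, are closer to $x_i$ in that direction. So it stays in the list with $\ell=1$.
\end{proof}

\subsection{Solving a Single Gadget}

A range $[a,b]$ of $k$ cells, where $3\le k\le7$, is \emph{ready} if it is clean and $x_a,x_b$ are permanent primary pivots of depth at most $14-k$. By Lemma~\ref{lem:probe}(3), a clean gadget is ready.

Let $\pi$ and $\pi'$ be arrival orders of $x_a,\dots,x_b$. We say that $\pi'$ \emph{dominates} $\pi$ if the two agree on the interior intervals, and each end precedes in $\pi'$ all interior intervals that it precedes in $\pi$.

\begin{definition}
An order $\pi$ is \emph{winning} if $[a,b]$ is solved for every choice of arrival times in which $[a,b]$ is ready and the order of $x_a,\dots,x_b$ dominates $\pi$.
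\end{definition}

The set of winning orders depends on the input, on $X$ and on the range, but not on arrival times. A winning order remains winning if an end is moved earlier. This monotonicity is needed in Section~\ref{sec:combine}.

In the next three lemmas, the sufficient conditions that we give concern the order of the interior intervals, or ask that an end precede some interior intervals. In particular, domination creates no new valleys. These conditions are all preserved under domination, so they certify winning orders.

We number the cells of the range $1,\dots,k$. Let $w$ be the probability that a uniformly random order is winning. Let $L$ and $R$ be this probability conditioned on $x_1$, respectively $x_k$, arriving first. Then $w\ge(L+R)/k$.

The probability that $k$ consecutive intervals have no valley strictly inside them is $U_k=2^{k-1}/k!$, so
\[
U_1=U_2=1,\qquad U_3=\tfrac23,\qquad U_4=\tfrac13,\qquad U_5=\tfrac2{15}.
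\]
Conditioned on a given one of the two ends arriving first, this probability is $U_{k-1}$. The orders of disjoint pieces are independent. From $U_iU_j=2^{i+j-2}\binom{i+j}{i}/(i+j)!$ we obtain
\begin{equation}\label{eq:U}
U_iU_j\ge U_{i+j-1}\quad(i,j\ge1),\qquad\qquad U_iU_j\ge U_{i+j-2}\quad(i,j\ge2).
\end{equation}

\begin{lemma}\label{lem:winf}
For every $D$ and $k=3,4,5,6$, we have $w\ge W_k$, where $W_3=\frac23$, $W_4=\frac5{12}$, $W_5=\frac{13}{60}$ and $W_6=\frac{11}{120}$.
\end{lemma}
\begin{proof}
For $k=3$, Lemma~\ref{lem:ladder} gives $w\ge U_3$. For $k\ge4$, we prove by induction that
\[
\min\{L,R\}\ge\min\{W_{k-1},U_{k-2}\}\qquad\text{and}\qquad\max\{L,R\}\ge U_{k-2}.
\]
This suffices, since $W_k=(U_{k-2}+\min\{W_{k-1},U_{k-2}\})/k$.

For the first inequality, assume by symmetry that $x_1$ arrives first. If gap $1$ has fewer than $M$ intervals of $C_2$, then $[2,k]$ is ready by Lemma~\ref{lem:tools}(b). Solving $[2,k]$ then solves $[1,k]$, so $L\ge W_{k-1}$. Otherwise, by Lemma~\ref{lem:tools}(c), a pivot $u\in C_2$ in gap $1$ follows $x_1$. Apply Lemma~\ref{lem:ladder} to $u,x_3,\dots,x_k$. Index $3$ is not a valley, so $L\ge U_{k-2}$.

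For the second inequality, we look at $C_{k-1}$. Suppose that each of the gaps $1,\dots,k-2$ has fewer than $M$ of its intervals. If $x_1$ arrives first, then $x_{k-1}$ is a permanent pivot by Lemma~\ref{lem:tools}(b). Applying Lemma~\ref{lem:ladder} to $x_1,\dots,x_{k-1}$ gives $L\ge U_{k-2}$.

Otherwise, let $g\le k-1$ be the last gap with at least $M$ intervals of $C_{k-1}$. If $x_k$ arrives first, then a pivot $u\in C_{k-1}$ in gap $g$ follows it, by Lemma~\ref{lem:tools}(c). If $g\le k-2$, then $g$ is a cut, and $R\ge U_gU_{k-1-g}\ge U_{k-2}$ by \eqref{eq:U}. If $g=k-1$, then we apply Lemma~\ref{lem:ladder} to $x_1,\dots,x_{k-2},u$ and again get $R\ge U_{k-2}$.
\end{proof}

\begin{lemma}\label{lem:w3}
Let $D=3$. Then $w\ge\frac4{15}$ for $k=5$, and $w\ge\frac2{15}$ for $k=6$.
\end{lemma}
\begin{proof}
A heavy gap $g$ is a cut by Lemma~\ref{lem:tools}(a), and then $w\ge U_gU_{k-g}\ge U_{k-1}$, which suffices. So assume that no gap is heavy, and let $H$ be the set of medium gaps. If an end arrives first, then every gap in $H$ is a cut by Lemma~\ref{lem:tools}(e). We show that $L+R\ge\frac43$ for $k=5$ and $L+R\ge\frac56$ for $k=6$. This suffices because $\frac5{36}>\frac2{15}$.

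\emph{Case 1: $H\subseteq\{1\}$, or symmetrically $H\subseteq\{k-1\}$.} If $x_k$ arrives first, then $x_2,\dots,x_{k-1}$ are stored by Lemma~\ref{lem:tools}(d). So $R=1$. Lemma~\ref{lem:ladder} gives $L\ge U_{k-1}$, and the sum is large enough.

\emph{Case 2: $H$ contains some $g$ with $2\le g\le k-2$.} Then $L+R\ge U_{g-1}U_{k-g}+U_gU_{k-g-1}$. This equals $\frac53$ for $k=5$ and is at least $1$ for $k=6$.

\emph{Case 3: $H=\{1,k-1\}$.} The two cuts give $L,R\ge U_{k-2}$, which settles $k=5$. For $k=6$, it suffices by symmetry to show that $L\ge\frac5{12}$. Let $x_1$ arrive first, so that gap $5$ is a cut.

If gap $1$ has at least $M$ intervals of $C_2$, replace $x_2$ by a pivot from $C_2$ in this gap that follows $x_1$. Lemma~\ref{lem:ladder} then applies unless $4$ is a valley, so $L\ge\frac23$.

Otherwise, $x_2$ is a permanent primary pivot of depth at most $9$, by Lemma~\ref{lem:tools}(b). If $x_2$ is the first of $x_2,\dots,x_5$ to arrive, then the other three are stored by Lemma~\ref{lem:tools}(d). If $x_5$ is the first of them and $3$ is not a valley, then Lemma~\ref{lem:ladder} applies. Hence $L\ge\frac14+\frac14\cdot\frac23=\frac5{12}$.
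\end{proof}

\begin{lemma}\label{lem:w2}
Let $D=2$. Then $w\ge\frac12,\ \frac25,\ \frac4{15},\ \frac2{15}$ for $k=4,5,6,7$, respectively.
\end{lemma}
\begin{proof}
Let $H$ be the set of heavy gaps. These are cuts by Lemma~\ref{lem:tools}(a), and all other gaps are light.

If $H$ is empty, then $L=R=1$ by Lemma~\ref{lem:tools}(d), so $w\ge2/k$. If $H$ contains both $1$ and $k-1$, or contains some $g$ with $2\le g\le k-2$, then $w\ge U_{k-2}$ by Lemma~\ref{lem:ladder} and \eqref{eq:U}.

Up to symmetry, the remaining case is $H=\{1\}$. If $x_k$ is the first of $x_2,\dots,x_k$ to arrive, then all interior intervals are stored by Lemma~\ref{lem:tools}(d). If $x_2$ is the first of them, then Lemma~\ref{lem:ladder} applies with conditional probability at least $U_{k-2}$. So $w\ge(1+U_{k-2})/(k-1)$.

The stated values are the minima of these three bounds.
\end{proof}

A gadget is \emph{short} if it has at most nine cells, and \emph{long} otherwise. A short gadget \emph{fails} if it has eight or nine cells, or if its order is not winning. Recall that $\lambda=\frac{47}{300},\frac{11}{75},\frac18$ for $D=\infty,3,2$. Lemmas~\ref{lem:winf}, \ref{lem:w3} and \ref{lem:w2} show that a short gadget with $k$ cells satisfies
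\begin{equation}\label{eq:fail}
\bP(\text{it fails})\le\lambda k,\qquad\text{and}\qquad\bP(\text{it fails})\le\tfrac13\ \text{ if }k=3 .
\end{equation}
For the values of $k$ not covered by these lemmas, we have $\lambda k\ge1$. The probabilities in \eqref{eq:fail} are conditioned on the arrival times outside $X$. These times determine the gadgets and leave the times of $X$ independent and uniform.

\subsection{Combining the Gadgets}\label{sec:combine}

We now choose cells to give up so that every failed gadget loses one. Picking a random cell of each failed gadget would charge shared ends twice. The next lemma avoids this. It uses auxiliary coins, which are only part of the analysis.

\begin{lemma}\label{lem:hit}
Fix the arrival times outside $X$. Let $G_1,\dots,G_r$ be short gadgets such that the right end of $G_i$ is the left end of $G_{i+1}$. There is a random set $Z$ of their cells that meets every failed $G_i$ and contains each cell with probability at most $\lambda$.
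\end{lemma}
\begin{proof}
Let $k_i$ be the number of cells of $G_i$, and let $F_i$ be the event that $G_i$ fails. The indicator of $F_i$ depends only on the arrival times of the intervals of $X$ in $G_i$, and it is nondecreasing in the times of the two ends.

We construct $Z$ from left to right. Let $A_i$ be the event that $G_i$ fails and its left end is not in $Z$. We maintain two invariants.
\begin{enumerate}
\item[(i)] $\bP(A_i)\le\lambda(k_i-1)$.
\item[(ii)] The indicator of $A_i$ depends only on coins and on the times in $G_1,\dots,G_i$. It is nondecreasing in the time of the right end of $G_i$.
\end{enumerate}
To start, if $G_1$ fails, put its left end into $Z$ with probability $1/k_1$.

Now consider the right end of $G_i$, and let $t$ be its arrival time. Write $A=A_i$ and $B=F_{i+1}$. Given $t$, these events are independent, and their probabilities are nondecreasing in $t$. The association inequality gives
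\begin{equation}\label{eq:assoc}
\bP(A\cap B)\ge\bP(A)\,\bP(B).
\end{equation}
Define
\[
p=\max\{0,\ \bP(A)-\lambda(k_i-2)\},\qquad q=\max\{0,\ \bP(B)-\lambda(k_{i+1}-1)\}.
\]
For $i=r$, take $B=\emptyset$ and $q=0$. By (i) and \eqref{eq:fail}, we have $p,q\le\lambda$.

Let $s=\min\{p,q,\bP(A\cap B)\}$. Using the indicators of $A$ and $B$ and a fresh coin, choose an event $E$ as follows. Take probability mass $s$ inside $A\cap B$, extend it to mass $p$ inside $A$, and extend it to mass $q$ inside $B$. Then
\[
\bP(E\cap A)\ge p,\qquad \bP(E\cap B)\ge q,\qquad \bP(E)\le p+q-s .
\]

We claim that $p+q-s\le\lambda$. This is clear if $s=\min\{p,q\}$. Otherwise $p,q>0$ and $s=\bP(A\cap B)$. Since $k_i\ge3$, we have $\bP(A)\ge p+\lambda$. If $k_{i+1}\ge4$, then $\bP(B)\ge q+3\lambda$, and \eqref{eq:assoc} gives
\[
p+q-s\le p+q-(p+\lambda)(q+3\lambda)\le2\lambda-8\lambda^2\le\lambda .
\]
If $k_{i+1}=3$, then $\bP(B)=q+2\lambda\le\frac13$, and
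\[
p+q-s\le p+q-(p+\lambda)(q+2\lambda)\le\tfrac13-\tfrac53\lambda\le\lambda .
\]
In both displays, the second expression is nondecreasing in $p$ and $q$ over their ranges because $\lambda\le\frac14$, and we substituted the largest possible values. The last step in each uses $\lambda\ge\frac18$. This proves the claim.

On the event $E$, put the right end of $G_i$ into $Z$. On $A\setminus E$, put a uniformly random interior cell of $G_i$ into $Z$. Since $\bP(A\setminus E)\le\lambda(k_i-2)$, each interior cell is chosen with probability at most $\lambda$. Whenever $G_i$ fails, it now meets $Z$.

Finally, $A_{i+1}=B\setminus E$ satisfies (i) by the choice of $q$. Its indicator is the product of the indicator of $B$ and a function of the indicator of $A$ and the new coin. The second factor does not involve the right end of $G_{i+1}$, so (ii) holds too.
\end{proof}

\begin{lemma}\label{lem:main}
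For every independent set $X$, there is a random independent set $Y$ of stored intervals such that each cell used by $X$ is used by $Y$ with probability at least $\rho_D-O(\delta)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:hit} to every maximal sequence of short gadgets joined at their ends. In each long gadget, add every eighth interior cell to $Z$, starting at a uniformly random one of the first eight. Every cell is now in $Z$ with probability at most $\lambda$.

For each free cell $j\notin Z$, put $x_j$ into $Y$, provided that it arrives after time $7\delta$. It is then stored by Lemma~\ref{lem:probe}(3).

The remaining cells outside $Z$ form maximal ranges $[a,b]$ of non-free cells. Each such range has at most seven cells, and $a-1$ and $b+1$ belong to its run. We fill it as follows.
\begin{itemize}
\item If $b+1\in Z$, use the chain from the upper probe of $b$, unless this probe stalls. By Lemma~\ref{lem:probe}(4), the chain lies above $x_a$ and hence above $x_{a-1}$.
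\item Otherwise, if $a-1\in Z$, use the lower probe of $a$ in the same way.
\item Otherwise, $[a-1,b+1]$ is a gadget that does not meet $Z$. It is therefore short and has a winning order. If it is clean, then it is ready and hence solved, and we use its solution.
\end{itemize}
Each chain is compatible with the intervals chosen in the neighbouring cells, so $Y$ is independent.

A cell outside $Z$ remains unused only if its interval arrives before time $7\delta$, a probe that starts within six cells stalls, or some range of at most seven cells that contains it is not clean. These are $O(1)$ fixed events. By Lemmas~\ref{lem:probe} and \ref{lem:clean}, each has probability $O(\delta)$.
\end{proof}

\subsection{Completing the Analysis}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $T=\lceil c/\epsilon\rceil$ for a large constant $c$. For unweighted inputs, the space bound is Lemma~\ref{lem:space}. Lemma~\ref{lem:main} with $X=OPT$ gives the expected factor $\rho_D-\epsilon/2$.

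\emph{Concentration.} Consider the data that descends from the lists and ladders of the roots for one cell. It involves only cells at distance at most $80$ from that cell, and it depends only on the arrival times in those cells. So changing all arrival times in one cell changes the stored intervals in $O(1)$ cells. This changes the size of the output by $O(1)$, with an absolute constant. McDiarmid's inequality, applied to the at most $3|OPT|$ nonempty cells, gives the probability bound.

\emph{Weights.} We use the standard rounding into geometric classes. An interval of weight $v$ has \emph{class} $\lfloor\log_{1+\delta}v\rfloor$, and a \emph{bin} consists of the intervals with a given cell and class. Let $B=\lceil\log_{1+\delta}T\rceil$.

We keep counters and lists for each bin instead of each cell. A pivot has one rung for each direction and each sequence of at most six bins in consecutive cells that starts in a watched cell. The rung holds an interval of the last bin, and its predecessor is the rung of the sequence without that bin. A bin is \emph{dropped} once its cell has received an interval whose class is larger by more than $B$. We then delete all data involving the bin and ignore its later arrivals. The output is a maximum weight independent set among the stored intervals.

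Each cell has at most $B+1$ live bins at any time. So the count in Lemma~\ref{lem:space} grows only by a factor $\mathrm{poly}(B)=\mathrm{poly}(1/\epsilon)$.

An interval in a dropped bin weighs at most $\delta$ times the largest weight in its cell. The heaviest intervals of the even cells form an independent set, and so do those of the odd cells. Hence the intervals of $OPT$ in dropped bins make up at most a $2\delta$ fraction of its weight. The set of bins that are eventually dropped does not depend on the order.

Let $X$ consist of the remaining intervals of $OPT$, and consider the subinstance formed by their bins. It has at most one bin per cell and arrives in random order. The data involving only these bins is exactly what $\cA$ would store on this subinstance. By Lemma~\ref{lem:main}, each interval of $X$ is represented in a stored independent set by an interval of the same bin with probability $\rho_D-O(\delta)$. Weights within a bin differ by a factor of at most $1+\delta$, so the expected approximation factor is $\rho_D-O(\delta)\ge\rho_D-\epsilon$.
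\end{proof}

\section{The Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. An output that is not an independent subset of the input is given the value zero. Let
\[
m=\lfloor\alpha/5\rfloor,\qquad N=\lfloor(n/(5m))^{1/h}\rfloor\ge1 .
\]
The hard instance consists of $m$ independent copies of a random gadget, separated by empty cells. The gadget has $k=4$ cells if $h=1$, and $k=5$ cells otherwise. We number them $1,\dots,k$.

Each interval has an \emph{address}, given in the table below. The indices $p,q,r$ range over $\{1,\dots,N\}$. The \emph{digits} $A$, $B_p$ and $E_{p,q}$ are independent and uniform in $\{1,\dots,N\}$. An interval is \emph{named} by its copy, its cell, and the values of the indices $p,q,r$ that occur in its entry.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
 & cell 1 & cell 2 & cell 3 & cell 4 & cell 5\\ \hline
$h=1$ & $(A)$ & $(p)$ & $(p)$ & $(A)$ & \\
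$h=2$ & $(A,0)$ & $(p,B_p)$ & $(p,q)$ & $(p,B_p)$ & $(A,N+1)$\\
$h=3$ & $(A,0,0)$ & $(p,B_p,E_{p,B_p})$ & $(p,q,r)$ & $(p,q,E_{p,q})$ & $(A,B_A,N+1)$
\end{tabular}
\end{center}

Each name also receives an independent uniform \emph{tag} in $\{1,\dots,n\}$. The offset of an interval is the fraction whose expansion in base $n+2$ lists its address, then its cell number, then its tag. Thus intervals in cells $j$ and $j+1$ are disjoint exactly when the address of the first is lexicographically at most that of the second. The instance has at most $5mN^h\le n$ intervals, and their endpoints have $O(\log n)$ bits.

Each copy has a unique independent set $x_1,\dots,x_k$ of size $k$. Indeed, the two outer cells force all addresses to begin with $A$, which determines $x_2$. This in turn determines $x_{k-1}$ and $x_3$. The interior intervals have the address $(A)$, $(A,B_A)$ or $(A,B_A,E_{A,B_A})$ for $h=1,2,3$, respectively. In particular, $|OPT|=km\le\alpha$.

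For each interior cell $j$, we single out one \emph{hidden digit} and two \emph{triggers}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
 & $j=2$ & $j=3$ & $j=4$\\ \hline
$h=1$ & $A$;\ \ $x_1,x_4$ & $A$;\ \ $x_1,x_4$ & \\
$h=2$ & $A$;\ \ $x_1,x_5$ & $B_A$;\ \ $x_2,x_4$ & $A$;\ \ $x_1,x_5$\\
$h=3$ & $A$;\ \ $x_1,x_5$ & $E_{A,B_A}$;\ \ $x_2,x_4$ & $B_A$;\ \ $x_2,x_5$
\end{tabular}
\end{center}

Comparing the two tables shows the following property.

\begin{quote}
$(\ast)$ Vary the hidden digit of cell $j$ and keep all other digits fixed. Then the name of $x_j$ takes $N$ distinct values. The names of the two triggers stay the same, and no name other than these two changes its address.
\end{quote}

Call a copy \emph{bad} if some interior $x_j$ arrives before both of its triggers.

\begin{lemma}\label{lem:bad}
A copy is bad with probability $\varphi=\frac12,\ \frac{11}{15},\ \frac{47}{60}$ for $h=1,2,3$, respectively. In each case, $1-\varphi/k=\rho$.
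\end{lemma}
\begin{proof}
A copy is bad whenever an interior interval is the first of $x_1,\dots,x_k$ to arrive. For $h=1$ this is the only way, so $\varphi=\frac12$.

For $h=2$, a copy is good exactly when $x_1$ or $x_5$ is first and $x_3$ is not the first of $x_2,x_3,x_4$. This has probability $\frac25\cdot\frac23=\frac4{15}$.

Let $h=3$. If $x_5$ is first, the copy is good with probability $\frac23$, as before. If $x_1$ is first, it is good when $x_2$ is next, or when $x_5$ is next and $x_3$ is not the first of the remaining three. This has probability $\frac14+\frac14\cdot\frac23=\frac5{12}$. Altogether, the copy is good with probability $\frac15(\frac23+\frac5{12})=\frac{13}{60}$.
\end{proof}

\begin{lemma}\label{lem:info}
Consider a deterministic algorithm with $S$ bits of memory. Fix an interior cell $j$ and a time $\tau$. The expected number of copies in which $x_j$ arrives before $\tau$, both its triggers arrive after $\tau$, and $x_j$ is output, is at most $(S/N+m)/\log n$.
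\end{lemma}
\begin{proof}
Assign arrival times to the names, independently of the digits and tags. Let $Y$ consist of all digits and all arrival times, and let $\Sigma$ be the memory state at time $\tau$. For a name $e$, let $\iota_e(y)$ be the mutual information between the tag of $e$ and $\Sigma$, conditioned on $Y=y$. Since the tags are independent, $\sum_e\iota_e(y)\le S$ for every $y$.

Let $Q_i$ be the event that both triggers in copy $i$ arrive after $\tau$, and let $e_i$ be the name of $x_j$ in this copy. Condition on all of $Y$ except the hidden digit of copy $i$. By $(\ast)$, this determines whether $Q_i$ holds. If it does, then the stream before time $\tau$, as a function of the tags, does not depend on the hidden digit. Neither does any $\iota_e$. Moreover, $e_i$ is uniform over $N$ names. Hence
\[
\sum_{i=1}^m\bE\big[\mathbf 1_{Q_i}\,\iota_{e_i}(Y)\big]\ \le\ \frac1N\sum_{i=1}^m\bE\Big[\sum_{e\text{ in copy }i}\iota_e(Y)\Big]\ \le\ \frac SN .
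\]

Now fix $Y=y$ such that $e_i$ arrives before $\tau$. The output is a function of $\Sigma$ and of the tags that arrive after $\tau$. These later tags are independent of the pair formed by $\Sigma$ and the tag of $e_i$. An output containing $x_j$ identifies its tag. By Fano's inequality, this happens with probability at most $(\iota_{e_i}(y)+1)/\log n$. Summing over the copies proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
All instances in our distribution have $|OPT|=km$. By averaging, we may fix the coins of the algorithm and keep the expected factor $\rho+\epsilon$ on this distribution.

Call a copy \emph{complete} if the output contains $k$ of its intervals. Any other copy contributes at most $k-1$. By Lemma~\ref{lem:bad}, the expected number of complete copies must therefore be at least $m(1-\varphi+k\epsilon)$.

Divide time into $T=\lceil10/\epsilon\rceil$ equal slots. In a given copy, two of $x_1,\dots,x_k$ share a slot with probability at most $10/T\le\epsilon$. If this does not happen and the copy is bad, then some slot boundary $\tau$ separates an interior $x_j$ from both of its triggers. If the copy is also complete, then $x_j$ is output. Summing Lemma~\ref{lem:info} over the at most $3T$ pairs $(j,\tau)$ gives
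\[
m(1-\varphi+k\epsilon)\ \le\ m(1-\varphi)+\epsilon m+3T\cdot\frac{S/N+m}{\log n}.
\]
For large $n$ we have $3T/\log n\le\epsilon$. Since $k\ge4$, it follows that
\[
S\ \ge\ \frac{2\epsilon}{3T}\,mN\log n\ =\ \Omega\big(\epsilon^2\alpha^{1-1/h}n^{1/h}\log n\big).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined, up to constant factors, the space needed for weighted and unweighted \textsf{Unit Interval Selection} in one random order pass, for every constant approximation factor other than $253/300$, $64/75$ and $7/8$. In contrast to adversarial order, polynomial but sublinear space does improve the factor, and it does so exactly twice.

Two questions remain open.
\begin{enumerate}
\item Can the three threshold factors be attained exactly within the space bounds of Theorem~\ref{thm:alg}, without the loss of $\epsilon$?
\item Our polynomial in $1/\epsilon$ has a large degree, which we have not tried to reduce. What is the true dependence on $\epsilon$?
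\end{enumerate}

\end{document}
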